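# Functional projection from uniformization: a short proof for $L[U]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Khomskii, Li and Millhouse proved that in $L[U]$, for every $n\ge 1$, each $\boldsymbol\Sigma^1_{n+1}$ set is the domain of a function with $\boldsymbol\Pi^1_n$ graph. We give an elementary ZFC argument that this conclusion follows from $\boldsymbol\Sigma^1_{n+1}$-uniformization alone. Their theorem then follows from classical theorems of Kondô and Silver, with no further analysis of $L[U]$.

## 1. Introduction

Let $\mathcal N=\omega^\omega$. For $R\subseteq X\times Y$ put $\operatorname{dom}R=\{x:\exists y\,R(x,y)\}$. Call $R$ *uniform* if it is the graph of a partial function from $X$ to $Y$. A *uniformization* of $R$ is a uniform $S\subseteq R$ with $\operatorname{dom}S=\operatorname{dom}R$. For $n\geq1$, consider the following statements, in which $X$ ranges over all Polish spaces.

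- $\mathsf{FP}_n$: for every $\boldsymbol\Pi^1_n$ set $R\subseteq X\times\mathcal N$ there is a uniform $\boldsymbol\Pi^1_n$ set $F\subseteq X\times\mathcal N$ with $\operatorname{dom}F=\operatorname{dom}R$.
- $\mathsf{Unif}_n$: every $\boldsymbol\Pi^1_n$ set $R\subseteq X\times\mathcal N$ has a $\boldsymbol\Sigma^1_{n+1}$ uniformization.

The first is called $\boldsymbol\Pi^1_n$-*Functional Projection*, or *uniform projection*. It does not require $F\subseteq R$. The second is a special case of $\boldsymbol\Sigma^1_{n+1}$-uniformization.

We give a simpler proof of the main theorem of [2], which also appears in Li's thesis [9]. It is used there to obtain $\boldsymbol\Pi^1_2$ maximal almost disjoint families, and similar objects, in the canonical inner model $L[U]$ for one measurable cardinal.

**Theorem 1** (Fischer–Khomskii–Li–Millhouse). *In $L[U]$, $\mathsf{FP}_n$ holds for every $n\ge1$.*

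### Previous results

Kondô's uniformization theorem gives $\mathsf{FP}_1$. Kanovei and Lyubetsky proved that $V=L$ implies $\mathsf{FP}_n$ for all $n\ge 2$; see [6] and [5, Theorem 74.3].

In [2] it is shown that a $\boldsymbol\Sigma^1_p$-good well-order of the reals gives $\mathsf{FP}_n$ for $n\ge p+1$. With Silver's well-order, this proves Theorem 1 for $n\geq4$. The difficult cases are $n=2$ and $n=3$, which are handled by two further constructions. These use codes for countable iterable premice, the comparison ordering of premice, the $\Pi^1_2$ definability of the least premouse containing a given real, and absoluteness. I know of no simpler earlier proof.

### What is new

**Theorem 2** (ZFC). *For every $n\geq1$, $\mathsf{Unif}_n$ implies $\mathsf{FP}_n$. In particular, $\boldsymbol\Sigma^1_{n+1}$-uniformization implies $\boldsymbol\Pi^1_n$-Functional Projection.*

To my knowledge this implication is new. Its proof uses only the definition of $\boldsymbol\Sigma^1_{n+1}$ and the closure of $\boldsymbol\Pi^1_n$ under continuous preimages and countable intersections.

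Theorem 2 replaces all three constructions of [2]. To deduce Theorem 1 we quote only the theorems of Kondô and Silver, both of which are also quoted without proof in [2]. Section 4 proves the lightface version. Section 5 improves the bound $n\ge p+1$ to $n\ge p-1$ and treats some other models.

One idea comes from [2]. The witnesses constructed there for $n=2,3$ contain an infinite sequence of codes of models, in which each model certifies that the preceding code is least. We also use an infinite sequence in which each term certifies the preceding one, but its terms need not code anything.

We work in ZFC and use the standard closure properties of the projective classes [7, §37].

## 2. Proof of Theorem 2

A $\boldsymbol\Sigma^1_{n+1}$ uniformization selects a unique witness $y_0$ for $x$. The statement that $y_0$ is the selected witness needs a witness $y_1$ of its own. We select that one as well, and continue.

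Below, "domain", "uniform" and "uniformization" always refer to the last coordinate.

*Proof.* Let $R_0\subseteq X\times\mathcal N$ be $\boldsymbol\Pi^1_n$. Given a $\boldsymbol\Pi^1_n$ set $R_k\subseteq (X\times\mathcal N^{k})\times\mathcal N$, use $\mathsf{Unif}_n$ to choose a $\boldsymbol\Sigma^1_{n+1}$ uniformization $S_k$ of $R_k$. Then, by the definition of $\boldsymbol\Sigma^1_{n+1}$, choose a $\boldsymbol\Pi^1_n$ set $R_{k+1}\subseteq (X\times\mathcal N^{k+1})\times\mathcal N$ with $\operatorname{dom}R_{k+1}=S_k$.

For $x\in X$ and $\vec y=(y_0,y_1,\dots)\in\mathcal N^\omega$, define
$$F(x,\vec y)\iff\forall k\ R_k(x,y_0,\dots,y_k).$$
As a countable intersection of $\boldsymbol\Pi^1_n$ sets, $F$ is $\boldsymbol\Pi^1_n$. Since $\operatorname{dom}R_{k+1}=S_k\subseteq R_k$, we also have
$$F(x,\vec y)\iff\forall k\ S_k(x,y_0,\dots,y_k).\tag{$*$}$$

Each $S_k$ is uniform. So if $F(x,\vec y)$ holds, then by $(*)$ the point $x$ determines $y_0,y_1,\dots$ in turn. Thus $F$ is uniform.

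Clearly $\operatorname{dom}F\subseteq\operatorname{dom}R_0$. Conversely, if $x\in\operatorname{dom}R_0$, then there is $y_0$ with $S_0(x,y_0)$. Every tuple in $S_k$ extends to a tuple in $S_{k+1}$, because $S_k=\operatorname{dom}R_{k+1}=\operatorname{dom}S_{k+1}$. Hence $x\in\operatorname{dom}F$ by $(*)$.

Finally, identify $\mathcal N^\omega$ with $\mathcal N$ by a homeomorphism. $\square$

## 3. Proof of Theorem 1

Fix a recursive homeomorphism $z\mapsto((z)_i)_{i\in\omega}$ of $\mathcal N$ onto $\mathcal N^\omega$. A well-order $\preceq$ of $\mathcal N$ is $\Sigma^1_p$-*good* if it has order type $\omega_1$ and the relation
$$I(z,y)\iff\{(z)_i:i\in\omega\}=\{v:v\preceq y\}$$
is $\Sigma^1_p$. Boldface goodness is defined in the same way. These are the two classical theorems we use.

**Kondô's theorem** ([8]; see [7, 36.14]). *For every Polish space $X$, every $\boldsymbol\Pi^1_1$ subset of $X\times\mathcal N$ has a $\boldsymbol\Pi^1_1$ uniformization.*

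**Silver's theorem** ([12]; see [4, §20]). *In $L[U]$, the canonical well-order of $\mathcal N$ is $\Sigma^1_3$-good.*

The next lemma is Addison's least-witness argument [1].

**Lemma 3.** *If there is a $\boldsymbol\Sigma^1_p$-good well-order of $\mathcal N$, where $p\ge 2$, then $\mathsf{Unif}_n$ holds for all $n\ge p-1$.*

*Proof.* Let $R\subseteq X\times\mathcal N$ be $\boldsymbol\Pi^1_n$. Let $S(x,y)$ say that $y$ is the $\preceq$-least real with $R(x,y)$. Then $S$ uniformizes $R$. Since every real has countably many predecessors,
$$S(x,y)\iff R(x,y)\wedge\exists z\,\Big[I(z,y)\wedge\forall i\,\big((z)_i=y\ \vee\ \neg R(x,(z)_i)\big)\Big].$$
The relations $R$, $\neg R$ and $I$ are all $\boldsymbol\Sigma^1_{n+1}$, and therefore so is $S$. $\square$

*Proof of Theorem 1.* Work in $L[U]$. Kondô's theorem gives $\mathsf{FP}_1$. For $n\geq2$, Silver's theorem and Lemma 3 give $\mathsf{Unif}_n$, and Theorem 2 gives $\mathsf{FP}_n$. $\square$

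The remaining sections are not needed for Theorem 1.

## 4. The lightface version

The proof in Section 2 chooses countably many sets, and so may introduce a real parameter. We can avoid this by uniformizing a single universal set.

**Theorem 4.** *Let $n\ge1$ and $a\in\mathcal N$. Suppose that every $\Pi^1_n(a)$ subset of $\mathcal N^2$ has a $\Sigma^1_{n+1}(a)$ uniformization. Then every $\Sigma^1_{n+1}(a)$ set $A\subseteq\mathcal N$ is the domain of a uniform $\Pi^1_n(a)$ subset of $\mathcal N^2$.*

*Proof.* Take a universal $\Pi^1_n(a)$ set $R\subseteq\mathcal N^2$, so that every $\Pi^1_n(a)$ subset of $\mathcal N^2$ equals $\{(x,y):R(e^\frown x,y)\}$ for some $e\in\omega$. Let $S$ be a $\Sigma^1_{n+1}(a)$ uniformization of $R$, and let $\langle\cdot,\cdot\rangle:\mathcal N^2\to\mathcal N$ be the interleaving map. By universality there are $d,e\in\omega$ such that
$$x\in A\iff d^\frown x\in\operatorname{dom}R,\qquad S(u,y)\iff e^\frown\langle u,y\rangle\in\operatorname{dom}R.$$
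Given $x\in\mathcal N$ and $\vec y\in\mathcal N^\omega$, put $u_0=d^\frown x$ and $u_{k+1}=e^\frown\langle u_k,y_k\rangle$, and define
$$F(x,\vec y)\iff\forall k\ R(u_k,y_k).$$
Identify $\mathcal N^\omega$ recursively with $\mathcal N$. The map $(k,x,\vec y)\mapsto(u_k,y_k)$ is recursive, so $F$ is $\Pi^1_n(a)$.

Suppose $F(x,\vec y)$. Then every $u_k$ lies in $\operatorname{dom}R$. Hence $x\in A$, and $S(u_k,y_k)$ holds for every $k$. As $S$ is uniform, $x$ determines $u_0,y_0,u_1,y_1,\dots$ in turn. So $F$ is uniform and $\operatorname{dom}F\subseteq A$.

Conversely, let $x\in A$, so that $u_0\in\operatorname{dom}R$. Whenever $u_k\in\operatorname{dom}R$, take the $y_k$ with $S(u_k,y_k)$. Then $R(u_k,y_k)$ holds and $u_{k+1}\in\operatorname{dom}R$. This recursion produces $\vec y$ with $F(x,\vec y)$. $\square$

In $L[U]$ the hypothesis holds for all $n\geq 1$ and all $a$. For $n=1$ it follows from the effective form of Kondô's theorem, which says that $\Pi^1_1(a)$ relations have $\Pi^1_1(a)$ uniformizations [11, 4E.4]. For $n\ge2$, the formula in Lemma 3 introduces no parameter, because Silver's relation $I$ is lightface. Thus Theorem 1 also holds for every lightface class $\Pi^1_n(a)$.

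## 5. Other models

Lemma 3 and Theorem 2 immediately give the following.

**Corollary 5.** *If there is a $\boldsymbol\Sigma^1_p$-good well-order of $\mathcal N$, where $p\geq2$, then $\mathsf{FP}_n$ holds for all $n\ge p-1$.*

This gains two levels over [2]. The case $p=2$ includes the theorem of Kanovei and Lyubetsky for $L$.

**Corollary 6.** *Let $k\ge1$, and suppose that the canonical inner model $M_k$ with $k$ Woodin cardinals exists. In $M_k$, for $n\geq1$, $\mathsf{FP}_n$ holds if and only if $n$ is odd or $n>k$.*

*Proof.* By Steel [13], $M_k$ has a $\Sigma^1_{k+2}$-good well-order of its reals. So Corollary 5 covers all $n>k$. By Martin and Steel [10], $M_k$ satisfies $\boldsymbol\Pi^1_k$-determinacy. As observed in [2, §2], theorems of Moschovakis show that $\boldsymbol\Delta^1_{2j}$-determinacy, for $j\ge1$, implies both $\neg\mathsf{FP}_{2j}$ and $\mathsf{FP}_{2j+1}$. Together with Kondô's theorem, this covers all $n\le k$. $\square$

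In particular, for even $p\geq4$ the model $M_{p-2}$ shows that the bound $p-1$ in Corollary 5 cannot be lowered.

Theorem 2 also applies when the continuum hypothesis fails. Hoffelner [3] constructs a generic extension of $L$ that satisfies Martin's Axiom, $2^{\aleph_0}=\aleph_3$, and $\boldsymbol\Sigma^1_m$-uniformization for all $m\geq2$. Uniformization passes from the reals to arbitrary Polish spaces by Borel embeddings. Hence $\mathsf{FP}_n$ holds in that model for every $n\ge1$.
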